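\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The Dom\'inguez--Milman inequalities]{A direct proof of the
Dom\'inguez--Milman inequalities for one-parameter families of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez and Milman showed that the weak $L^p$ size of
$t^{-\gamma/p}T_tf(x)$ on $X\times(0,\infty)$ lies between the $L^p$ norms of
$\lim_{t\to0+}T_tf$ and $\sup_{t>0}|T_tf|$, up to a factor $\gamma^{-1/p}$. We
prove their theorem, with the same constants, by comparing each section of a
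level set with an interval. The argument needs no mixed norm inequality,
truncation or change of variables, and it applies as it stands to other weights
and to several parameters. We also show that integrating in the opposite order
removes the maximal operator from the theorem. The formulae for Fourier partial
sums and for spherical means then follow for all $1<p<\infty$, without the
maximal theorems of Carleson--Hunt and Stein--Bourgain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brezis, Van Schaftingen and Yung \cite{BVY} discovered that the $L^p$ norm of a
gradient can be read off from the level sets of a difference quotient. For
$1\le p<\infty$ and $f\in C_c^\infty(\R^N)$, they proved\footnote{We write
$\mathcal L^N$ for Lebesgue measure and
$k(p,N)=\int_{\mathbb S^{N-1}}|\langle e,\omega\rangle|^p\dd\sigma(\omega)$,
where $\sigma$ is surface measure and $|e|=1$.}
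\begin{equation}\label{BVY}
\lim_{\lambda\to\infty}\lambda^p\mathcal L^{2N}
\bigg(\bigg\{(x,y):\frac{|f(x)-f(y)|}{|x-y|^{1+N/p}}>\lambda\bigg\}\bigg)
=\frac{k(p,N)}{N}\,\|\nabla f\|_{L^p(\R^N)}^p ,
\end{equation}
and they showed that the supremum over $\lambda>0$ is of the same order.
Dom\'inguez and Milman \cite{DM} found an abstract principle behind the case
$p>1$. Our purpose is to give a simpler proof of that principle.

Throughout, $(X,m)$ is a $\sigma$-finite measure space, $1\le p<\infty$, and
$\{T_t:t>0\}$ is a family of possibly nonlinear operators on $L^p(X,m)$. As in
\cite{DM}, $T_tf(x)$ is assumed jointly measurable in $(x,t)$. We put
$T^*f=\sup_{t>0}|T_tf|$, $\mathrm dw_\gamma(t)=t^{\gamma-1}\dd t$, and
\[
E_\lambda=\{(x,t)\in X\times(0,\infty):|T_tf(x)|>\lambda t^{\gamma/p}\},
\qquad\lambda>0.
\]

\begin{theorem}[{\cite[Theorem 1.1]{DM}}]\label{main}
Let $\gamma>0$.
\begin{enumerate}[\upshape(i)]
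\item If $T^*f\in L^p(X,m)$, then
\[
\sup_{\lambda>0}\lambda^p(m\times w_\gamma)(E_\lambda)
\le\frac1\gamma\,\|T^*f\|_{L^p(X,m)}^p .
\]
In particular, the supremum is at most $\gamma^{-1}C_p^p\|f\|_{L^p(X,m)}^p$
whenever $\|T^*f\|_{L^p(X,m)}\le C_p\|f\|_{L^p(X,m)}$.
\item If $g(x)=\lim_{t\to0+}T_tf(x)$ exists and is finite for $m$-a.e.\ $x$, then
\[
\frac1\gamma\,\|g\|_{L^p(X,m)}^p\le
\liminf_{\lambda\to\infty}\lambda^p(m\times w_\gamma)(E_\lambda),
\]
where both sides may be infinite.
\end{enumerate}
\end{theorem}

There are two proofs in \cite{DM}. The first derives (i) from a mixed norm
inequality. For (ii), it places inside each section of $E_\lambda$ an interval
truncated at a threshold $t_0(x,n)$, carries the truncation through the
integration in $x$, and removes it by two successive limits.

The second proof, in the Appendix of \cite{DM}, is the simplest earlier one
known to us. It derives (i) from Fubini's theorem. For (ii), it dilates $t$ by
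$\lambda^{-p/\gamma}$, bounds the pointwise lower limit of the characteristic
functions of the dilated sets, applies Fatou's lemma on the product space, and
computes the measure of the limiting set. The same dilation is used by Wang
\cite[Theorem 1.2]{Wang}, for fixed $x$, and by Weisz, Xie and Yang
\cite[Lemma 2.3]{WXY}, who attribute their argument to \cite{DLYYZ}.

Our proof uses only the intervals
\[
J_\lambda(c)=\{t>0:\lambda t^{\gamma/p}<c\}=\big(0,(c/\lambda)^{p/\gamma}\big),
\qquad 0\le c\le\infty .
\]
For finite $c$ they shrink to the origin as $\lambda\to\infty$, while their
normalized measure does not depend on $\lambda$:\footnote{Integrated in $x$,
with $c=|f(x)|$ and $\gamma=1$, this is the identity that
\cite[Section 2]{BSVYrev} credits to T.~Tao.}
\begin{equation}\label{J}
\gamma\lambda^p\,w_\gamma(J_\lambda(c))
=\lambda^p\big((c/\lambda)^{p/\gamma}\big)^\gamma=c^p .
\end{equation}
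Part (i) holds because the section of $E_\lambda$ over $x$ is contained in one
such interval. Part (ii) holds because it eventually contains another.

The idea of comparing sections with intervals comes from the first proof in
\cite{DM}, and our argument for (i) is their Fubini argument. The saving is in
(ii). We let $\lambda$ grow before integrating in $x$. The comparison interval
then needs no truncation, and by \eqref{J} it already has the required measure.
So there is nothing to rescale and no limiting set to identify. Since the
earlier proofs are short, this is a modest saving and not a new method.

A larger saving is possible in the applications, where \cite{DM} verifies the
hypotheses of Theorem \ref{main} by means of maximal theorems, some of them
deep. If one integrates in $x$ first, only the distribution functions of the
individual $T_tf$ enter. This leads to the following complement, which plays no
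part in our proof of Theorem \ref{main}.

\begin{theorem}\label{second}
Let $\gamma\ne0$, and let $L=\infty$ if $\gamma>0$ and $L=0$ if $\gamma<0$. Put
\[
M(f)=\int_0^\infty\sup_{t>0}m(\{|T_tf|>s\})\,ps^{p-1}\dd s .
\]
\begin{enumerate}[\upshape(i)]
\item For every $\lambda>0$ we have
$|\gamma|\lambda^p(m\times w_\gamma)(E_\lambda)\le M(f)$.
\item If $T_tf\to g$ in measure as $t\to0+$, then
\[
\|g\|_{L^p(X,m)}^p\le
\liminf_{\lambda\to L}|\gamma|\lambda^p(m\times w_\gamma)(E_\lambda).
\]
If also $M(f)<\infty$, then the limit exists and equality holds.
\end{enumerate}
\end{theorem}

Clearly $M(f)\le\|T^*f\|_{L^p(X,m)}^p$, but $M(f)$ is much easier to estimate,
because the supremum stands outside the measure. A lower bound for the weak
quasinorm under $L^p$ convergence appears in \cite[Lemma 2.3]{WXY}, where it is
proved with a diagonal subsequence. We do not know of an earlier statement of
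part (i).

Section \ref{sec:proof} contains the proof of Theorem \ref{main} and of its
variants. Theorem \ref{second} is proved in Section \ref{sec:second} and applied
in Section \ref{sec:appl}. We do not treat the estimates for particular families
at $p=1$ (cf.\ \cite[Section 2.2]{DM} and \cite{DLYYZ}), which are not part of
Theorem \ref{main}.

\section{Sections of level sets: Proof of Theorem \ref{main}}\label{sec:proof}

The argument also gives the exact formula from the Appendix of \cite{DM} for
$\gamma>0$, which we record first.

\begin{corollary}\label{exact}
If the hypotheses of both parts of Theorem \ref{main} hold, then
\[
\lim_{\lambda\to\infty}\lambda^p(m\times w_\gamma)(E_\lambda)
=\frac1\gamma\,\|g\|_{L^p(X,m)}^p .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_\lambda(x)=\{t:(x,t)\in E_\lambda\}$ and
$D_\lambda(x)=\gamma\lambda^pw_\gamma(S_\lambda(x))$. By Tonelli's theorem,
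$D_\lambda$ is measurable and
$\int_XD_\lambda\dd m=\gamma\lambda^p(m\times w_\gamma)(E_\lambda)$.

(i) We have $S_\lambda(x)\subset J_\lambda(T^*f(x))$, so $D_\lambda\le(T^*f)^p$
by \eqref{J}. Integrate over $X$.

(ii) Let $0<c<|g(x)|$. Then $|T_tf(x)|>c$ for all small $t$, hence on all of
$J_\lambda(c)$ once $\lambda$ is large. For such $\lambda$ we have
$J_\lambda(c)\subset S_\lambda(x)$, so $D_\lambda(x)\ge c^p$ by \eqref{J}. Thus
$\liminf_{\lambda\to\infty}D_\lambda\ge|g|^p$ a.e., and Fatou's lemma finishes
the proof.\footnote{As usual, the convergence theorems are applied along an
arbitrary sequence of values of $\lambda$. The function $g$ is measurable, being
the a.e.\ limit of $T_{1/n}f$.}
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Let $T^*f(x)<\infty$ and $c>|g(x)|$. The interval $J_\lambda(T^*f(x))$ contains
$S_\lambda(x)$ and shrinks to the origin. Hence, for large $\lambda$, we have
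$|T_tf(x)|<c$ on $S_\lambda(x)$, and so $S_\lambda(x)\subset J_\lambda(c)$.
Together with the proof of (ii), this gives $D_\lambda\to|g|^p$ a.e. Since
$D_\lambda\le(T^*f)^p$, dominated convergence applies.
\end{proof}

\subsection{Other weights and several parameters}

No dilation was used above, so the parameter may range over any measure space on
which an analogue of \eqref{J} holds.

\begin{proposition}\label{general}
Let $(Y,\nu)$ be $\sigma$-finite with $\nu(Y)>0$, and let $W:Y\to(0,\infty)$ be
measurable with $\nu(\{W<r\})=\min\{r,\nu(Y)\}$ for all $r>0$. Let $F$ be
measurable on $X\times Y$, let $g,h$ be measurable on $X$, and put
$G_\lambda=\{(x,y):|F(x,y)|>\lambda W(y)^{1/p}\}$.
\begin{enumerate}[\upshape(i)]
\item If $|F(x,y)|\le h(x)$ for a.e.\ $x$ and all $y$, then
$\lambda^p(m\times\nu)(G_\lambda)\le\|h\|_{L^p(X,m)}^p$ for all $\lambda>0$.
\item If $F(x,y)\to g(x)$ as $W(y)\to0$ for a.e.\ $x$, then
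\[
\|g\|_{L^p(X,m)}^p\le\liminf_{\lambda\to\infty}\lambda^p(m\times\nu)(G_\lambda).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $J_\lambda(c)=\{y:\lambda W(y)^{1/p}<c\}$. Then
$\lambda^p\nu(J_\lambda(c))\le c^p$, with equality if $c$ is finite and $\lambda$
is large. The section of $G_\lambda$ over $x$ lies in $J_\lambda(h(x))$ in case
(i). In case (ii) it contains $J_\lambda(c)$ for large $\lambda$ whenever
$0<c<|g(x)|$. Conclude by Tonelli's theorem and Fatou's lemma, as before.
\end{proof}

\begin{example}
Let $\eta>1$ and $Y=(0,1/2)$, and take
\[
\mathrm d\nu=(\eta-1)\,t^{-1}\log^{-\eta}(1/t)\dd t,\qquad
W(t)=\log^{1-\eta}(1/t).
\]
This gives the logarithmic theorem of \cite[Section 2.1]{DM}. The choice
$Y=(0,\infty)^l$, $\nu=\mathcal L^l$, $W=\max\{t_1,\dots,t_l\}^l$ gives the
multiparameter version in \cite[Section 2]{DM}. Both are stated there without a
written proof.
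\end{example}

\section{Removing the maximal operator: Proof of Theorem \ref{second}}
\label{sec:second}

The form of Theorem \ref{second} that is used in the applications requires only
bounds for the individual operators.

\begin{corollary}\label{uniform}
Let $\gamma\neq0$ and $1\le p_0<p<p_1<\infty$. Suppose that the $T_t$ are linear
on $L^{p_0}+L^{p_1}$, with norm at most $K$ on both $L^{p_0}$ and $L^{p_1}$. If
$f\in L^p(X,m)$ and $T_tf\to f$ in $L^p(X,m)$ as $t\to0+$, then
\begin{equation}\label{two}
\begin{aligned}
\frac{1}{|\gamma|}\,\|f\|_{L^p(X,m)}^p
&=\lim_{\lambda\to L}\lambda^p(m\times w_\gamma)(E_\lambda)\\
&\le\sup_{\lambda>0}\lambda^p(m\times w_\gamma)(E_\lambda)
\le\frac{C}{|\gamma|}\,\|f\|_{L^p(X,m)}^p ,
\end{aligned}
\end{equation}
where $C=\frac{p}{p-p_0}(2K)^{p_0}+\frac{p}{p_1-p}(2K)^{p_1}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{second}]
Integrate first in $x$, and then take $s=\lambda t^{\gamma/p}$ as the variable.
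For either sign of $\gamma$ we obtain
\begin{equation}\label{layer}
|\gamma|\lambda^p(m\times w_\gamma)(E_\lambda)
=\int_0^\infty m\big(\{|T_{(s/\lambda)^{p/\gamma}}f|>s\}\big)\,ps^{p-1}\dd s .
\end{equation}
This proves (i). The right-hand side is the layer-cake formula
\[
\|g\|_{L^p(X,m)}^p=\int_0^\infty m(\{|g|>s\})\,ps^{p-1}\dd s,
\]
except that each layer is taken from a different member of the family. For fixed
$s$, the index $(s/\lambda)^{p/\gamma}$ tends to $0$ as $\lambda\to L$.

For (ii), let $0<\varepsilon<s$ and $e(t)=m(\{|T_tf-g|>\varepsilon\})$. Then
$e(t)\to0$, and
\begin{align*}
m(\{|g|>s+\varepsilon\})&\le m(\{|T_tf|>s\})+e(t),\\
m(\{|T_tf|>s\})&\le m(\{|g|>s-\varepsilon\})+e(t).
\end{align*}
The first line gives $\liminf_{t\to0+}m(\{|T_tf|>s\})\ge m(\{|g|>s\})$. Fatou's
lemma in \eqref{layer} then yields the lower bound.

If $M(f)<\infty$, it follows that $g\in L^p(X,m)$. Its distribution function is
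therefore finite, and continuous off a countable set. At each point of
continuity, the two lines give $m(\{|T_tf|>s\})\to m(\{|g|>s\})$. Apply dominated
convergence in \eqref{layer}, with the integrand of $M(f)$ as majorant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
We use the splitting $f=f\chi_{\{|f|>s\}}+f\chi_{\{|f|\le s\}}$ from the proof of
the Marcinkiewicz interpolation theorem. By Chebyshev's inequality,
\[
m(\{|T_tf|>s\})\le\Big(\frac{2K}{s}\Big)^{p_0}\int_{\{|f|>s\}}|f|^{p_0}\dd m
+\Big(\frac{2K}{s}\Big)^{p_1}\int_{\{|f|\le s\}}|f|^{p_1}\dd m .
\]
The right-hand side does not depend on $t$. Integrating it against
$ps^{p-1}\dd s$ gives $M(f)\le C\|f\|_{L^p(X,m)}^p$, and Theorem \ref{second}
applies with $g=f$.
\end{proof}

\section{Examples and applications of Corollary \ref{uniform}}\label{sec:appl}

In this section $1<p<\infty$ and $\gamma\ne0$.

\subsection{Fourier partial sums}
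Let $S_nf$ be the $n$th partial sum of the Fourier series of $f$ on $\mathbb T$.
Put $T_t=S_{\lfloor1/t\rfloor}$ for $t<1$, and $T_t=0$ for $t\ge1$. By the theorem
of M.~Riesz \cite[Chapter VII]{Z}, for each $1<q<\infty$ the $S_n$ are uniformly
bounded on $L^q(\mathbb T)$ and converge strongly to the identity. Hence
\eqref{two} holds for all $f\in L^p(\mathbb T)$. In \cite[Section 3.11]{DM} the
case $\gamma>0$ is deduced from the Carleson--Hunt theorem.

\subsection{Spherical means}
Let $N\ge2$, and let $T_tf(x)$ be the mean of $f$ over the sphere with center $x$
and radius $t$. By Minkowski's inequality and the continuity of translations,
the $T_t$ are contractions on each $L^q(\R^N)$, $1\le q<\infty$, and converge
strongly to the identity. Hence \eqref{two} holds for all $f\in L^p(\R^N)$. In
\cite[Section 3.6]{DM} this is obtained for $\gamma>0$ and $p>N/(N-1)$ from the
spherical maximal theorem. For $1<p\le N/(N-1)$ the operator $T^*$ is unbounded
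on $L^p(\R^N)$ \cite{Stein}, so that route is not available.

\subsection{Sobolev norms}
For $\omega\in\mathbb S^{N-1}$ let $T_th(x)=t^{-1}\int_0^th(x+r\omega)\dd r$.
These too are contractions on each $L^q(\R^N)$, $1\le q<\infty$, and converge
strongly to the identity. If $f\in W^{1,p}(\R^N)$ and
$h=\langle\nabla f,\omega\rangle$, then $T_th(x)=(f(x+t\omega)-f(x))/t$ a.e.
Apply \eqref{two} to $h$ and integrate in $\omega$. Since $C$ does not depend on
$\omega$, polar coordinates and dominated convergence give
\[
\lim_{\lambda\to L}\lambda^p
\iint_{|f(x)-f(y)|>\lambda|x-y|^{1+\gamma/p}}|x-y|^{\gamma-N}\dd x\dd y
=\frac{k(p,N)}{|\gamma|}\,\|\nabla f\|_{L^p(\R^N)}^p ,
\]
and the supremum over $\lambda$ is at most $C$ times the right-hand side. This
formula is known \cite{BSVY,DM}. It is \eqref{BVY} when $\gamma=N$, and Nguyen's
formula \cite{Ng} when $\gamma=-p$. The derivation above does not use the
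Hardy--Littlewood maximal theorem.

\end{document}
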